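\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{asump}{Assumption}
\renewcommand{\theasump}{H--\arabic{asump}}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathcal W_2}
\newcommand{\Lp}[1]{\mathscr L^{#1}}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}

\title{A short proof of first order convergence of the drift-randomised Milstein scheme for interacting particle systems with common noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

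\begin{document}
\maketitle

\begin{abstract}
Biswas, Kumar, Neelima, dos Reis and Reisinger proved that a drift-randomised Milstein scheme for mean-field particle systems with common noise and non-differentiable drift has strong order $1$, uniformly in the number of particles. We give a short and self-contained proof of their theorem. The diffusion coefficient is expanded around the numerical solution, but in the direction of the increment of the exact solution. The error then satisfies a closed Gr\"onwall inequality. The argument uses no moment bound for the scheme, no stability theory and no It\^o formula. It also removes one of the original hypotheses, namely Lipschitz continuity of the products of the diffusion coefficients with their derivatives.
\end{abstract}

\noindent\textbf{MSC subject classifications.} Primary 65C30, 60H35; secondary 65C05, 65C35.

\noindent\textbf{Keywords.} Interacting particle systems, McKean--Vlasov equations, common noise, Milstein scheme, drift randomisation, non-differentiable drift.

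\section{Introduction}

Fix a time horizon $T>0$. A McKean--Vlasov stochastic differential equation (SDE) with common noise has the form
\begin{equation}\label{eq:mv}
d\bar X_t=b(t,\bar X_t,\bar\mu_t)\,dt+\sigma_1(t,\bar X_t,\bar\mu_t)\,dW_t+\sigma_0(t,\bar X_t,\bar\mu_t)\,dW^0_t,\qquad t\in[0,T],
\end{equation}
where $W$ and $W^0$ are independent Wiener processes and $\bar\mu_t$ is the conditional law of $\bar X_t$ given $W^0$. Such equations describe a typical member of a large population exposed to both individual and shared randomness, as in mean-field games and control \cite{CD1,CD2}. Simulating \eqref{eq:mv} involves two approximations.
\begin{itemize}
\item The law $\bar\mu_t$ is replaced by the empirical measure of $N$ interacting particles. The resulting error is the subject of propagation of chaos \cite{Sznitman,CD2}.
\item The particle system is discretised in time. Here one needs error bounds that do not deteriorate as $N$ grows.
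\end{itemize}
This paper concerns the second approximation.

Milstein-type schemes of strong order $1$ for particle systems were obtained in \cite{BRRS,KN}, and with common noise in \cite{KNRS}, for differentiable drifts. For ordinary SDEs, Kruse and Wu \cite{KW} showed that a Lipschitz drift suffices if it is evaluated at a random time in each step, with the state supplied by an Euler predictor. Biswas, Kumar, Neelima, dos Reis and Reisinger \cite{BKNRR} extended this scheme to particle systems with common noise and proved order $1$ uniformly in $N$. Following \cite{BK,KW}, their proof bounds the moments of the scheme, establishes bistability in a Spijker-type norm, and then establishes consistency.

Other analyses of randomised Milstein schemes treat SDEs without interaction. In \cite{MP,PSS}, a time-continuous interpolation of the scheme is compared directly with the solution, for differentiable drifts. Super-linear drifts are treated in \cite{Biswas}, using moment bounds for the scheme and It\^o's formula, and in \cite{Wang}, using moment bounds, one-step stability and residual estimates.

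We prove the main theorem of \cite{BKNRR} by a single Gr\"onwall argument. The idea is visible for a scalar coefficient $\sigma(x)$. Let $x$ and $y$ be the exact and numerical states at the start of a step. Let $w$ be the increment of the exact solution and $v=\sigma(y)\Delta W$. The error in the stochastic integrand of the Milstein scheme is
\begin{align}
\sigma(x+w)-\sigma(y)-\sigma'(y)v
={}&\big[\sigma(x+w)-\sigma(y+w)\big]+\sigma'(y)(w-v)\notag\\
&+\big[\sigma(y+w)-\sigma(y)-\sigma'(y)w\big],\label{eq:idea}
\end{align}
which is at most a constant times $|x-y|+|w-v|+|w|^2$. This has three consequences.
\begin{itemize}
\item The derivative is evaluated only at the numerical state, so $\sigma'(x)\sigma(x)$ is never compared with $\sigma'(y)\sigma(y)$. This comparison is the reason for the Lipschitz condition on $\sigma'\sigma$ in \cite{KW,BKNRR,MP,Wang}.
\item The only quadratic term involves the exact solution alone, so no moments of the scheme are needed. They would be needed if one expanded along the numerical solution, as in \cite{Biswas}.
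\item The difference $w-v$ also controls the error of the Euler predictor, so one estimate serves for both drift and diffusion.
\end{itemize}

The remaining ingredients are known, and we include their short proofs. The quadrature estimate is due to Kruse and Wu \cite[Theorem 4.1]{KW}. Taking the maximum over particles outside the expectation is as in \cite{BKNRR}. The use of Taylor's formula in place of It\^o's formula for functions of measures comes from \cite{KN}, and placing all random nodes in the initial $\sigma$-algebra is as in \cite{MP}. We have not found the splitting \eqref{eq:idea} in these works. Beyond Gr\"onwall's lemma, we quote only the well-posedness of Lipschitz SDEs and the Burkholder--Davis--Gundy inequality.

\subsection*{Organization}
Section \ref{sec:system} introduces the particle system, and Section \ref{sec:main} states the scheme and the theorem. Section \ref{sec:moment} bounds the moments of the exact solution. The theorem is proved in Section \ref{sec:proof}. The appendix recalls the martingale inequalities and the Lions derivative.

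\subsection{Notations}
We write $|\cdot|$ for the Euclidean and Frobenius norms, and $\|\cdot\|_{\Lp p}$ for the $\Lp p$-norm of a random variable. The set $\mathscr P_2(\R^d)$ of probability measures with finite second moment carries the quadratic Wasserstein distance $\W$. For $\bx=(x^1,\dots,x^N)\in(\R^d)^N$ and $i\in\{1,\dots,N\}$, put
\[
\mu^{\bx}:=\frac1N\sum_{k=1}^N\delta_{x^k},\qquad
\langle\bx\rangle:=\Big(\frac1N\sum_{k=1}^N|x^k|^2\Big)^{1/2},\qquad
|\bx|_i:=|x^i|+\langle\bx\rangle .
\]
For a family $U=(U^1,\dots,U^N)$ of random vectors or matrices, put
\[
\|U\|_p:=\max_{1\le i\le N}\|U^i\|_{\Lp p}.
\]
If $p\ge2$, Minkowski's inequality in $\Lp{p/2}$ gives $\|\langle U\rangle\|_{\Lp p}\le\|U\|_p$, and hence
\begin{equation}\label{eq:norm}
\big\|\,|U|_i\,\big\|_{\Lp p}\le2\|U\|_p .
\end{equation}
This is what keeps all estimates independent of $N$. The letter $C$ denotes a constant that may change between occurrences. It depends only on the quantities $T$, $\bar p$, $L$, $m$ and $|b(0,0,\delta_0)|+|\sigma(0,0,\delta_0)|$ introduced below.

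\section{The interacting particle system}\label{sec:system}

Let $(\tilde\Omega,\tilde{\mathscr F},\{\tilde{\mathscr F}_t\}_{t\in[0,T]},\tilde{\mathbb P})$ be a filtered probability space satisfying the usual conditions. It carries independent Wiener processes $W^0$ in $\R^{m_0}$ and $W^1,\dots,W^N$ in $\R^{m_1}$, and $\tilde{\mathscr F}_0$-measurable initial values $X_0^1,\dots,X_0^N$ in $\R^d$. The coefficients $b$, $\sigma_1$, $\sigma_0$ are defined on $[0,T]\times\R^d\times\mathscr P_2(\R^d)$, with values in $\R^d$, $\R^{d\times m_1}$ and $\R^{d\times m_0}$, respectively.

The two noises play the same role in the proof, so we merge them. Let $m:=m_1+m_0$, let $\sigma:=(\sigma_1,\sigma_0)$ be the $d\times m$ matrix with columns $\sigma^1,\dots,\sigma^m$, and let $B^i:=(W^i,W^0)$. Each $B^i$ is an $m$-dimensional Wiener process, and the dependence between different $B^i$ will not matter. With
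\[
F^i(t,\bx):=b(t,x^i,\mu^{\bx}),\qquad G^i(t,\bx):=\sigma(t,x^i,\mu^{\bx}),
\]
the particle system $X=(X^1,\dots,X^N)$ associated with \eqref{eq:mv} is
\begin{equation}\label{eq:ips}
X^i_t=X^i_0+\int_0^tF^i(s,X_s)\,ds+\int_0^tG^i(s,X_s)\,dB^i_s,\qquad i\in\{1,\dots,N\}.
\end{equation}
The following assumptions are those of \cite{BKNRR}. In each of them $L>0$ is a constant, and the inequalities hold for all values of the arguments.

\begin{asump}\label{H1}
For some $\bar p\ge4$, we have $K:=1+\|X_0\|_{\bar p}<\infty$.
\end{asump}

\begin{asump}\label{H2}
$|b(t,x,\mu)-b(t,x',\mu')|+|\sigma(t,x,\mu)-\sigma(t,x',\mu')|\le L\{|x-x'|+\W(\mu,\mu')\}$.
\end{asump}

\begin{asump}\label{H3}
The coefficients satisfy
\begin{align*}
|b(t,x,\mu)-b(s,x,\mu)|&\le L\{1+|x|+\W(\mu,\delta_0)\}\,|t-s|^{1/2},\\
|\sigma(t,x,\mu)-\sigma(s,x,\mu)|&\le L\{1+|x|+\W(\mu,\delta_0)\}\,|t-s|.
\end{align*}
\end{asump}

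\begin{rem}
Coupling $x^k$ with $y^k$ shows that $\W(\mu^{\bx},\mu^{\by})\le\langle\bx-\by\rangle$. Also $\W(\mu^{\bx},\delta_0)=\langle\bx\rangle$. Hence, for $H\in\{F,G\}$,
\begin{equation}\label{eq:lip}
|H^i(t,\bx)-H^i(t,\by)|\le L|\bx-\by|_i,\qquad |H^i(t,\bx)|\le C(1+|\bx|_i).
\end{equation}
By \eqref{eq:norm}, for $p\ge2$, random $U,U'\in(\R^d)^N$ and any time $t$, possibly random,
\begin{equation}\label{eq:lipp}
\|H(t,U)-H(t,U')\|_p\le2L\|U-U'\|_p,\qquad\|H(t,U)\|_p\le C(1+\|U\|_p).
\end{equation}
For fixed $N$, \eqref{eq:ips} is an SDE in $\R^{dN}$ with Lipschitz coefficients of linear growth. It therefore has a unique continuous adapted solution, and $\sup_t\|X_t\|_{\bar p}<\infty$; see \cite[Sections 2.3 and 2.4]{Mao}.
\end{rem}

\section{Main Result}\label{sec:main}

\subsection{The Scheme}
Suppose that each $\sigma^\ell$ is differentiable in $x$ and Lions differentiable in $\mu$ (see Appendix \ref{app:lions}). For $\by,\bv\in(\R^d)^N$, let $DG^i(t,\by)[\bv]$ be the $d\times m$ matrix whose $\ell$-th column is
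\begin{equation}\label{eq:DG}
\partial_x\sigma^\ell(t,y^i,\mu^{\by})\,v^i+\frac1N\sum_{k=1}^N\partial_\mu\sigma^\ell(t,y^i,\mu^{\by},y^k)\,v^k .
\end{equation}

Take any grid $0=t_0<t_1<\dots<t_{n_h}=T$, with steps $h_j:=t_j-t_{j-1}$ and $h:=\max_jh_j\le T$. Let $\eta_1,\eta_2,\dots$ be independent and uniformly distributed on $(0,1)$, defined on a second space $(\Omega^\eta,\mathscr F^\eta,\mathbb P^\eta)$, and set $\tau_j:=t_{j-1}+\eta_jh_j$. We work on the product of the two spaces, with the usual augmentation $\{\mathscr F_t\}$ of $\{\tilde{\mathscr F}_t\otimes\mathscr F^\eta\}$. Each $B^i$ remains a Wiener process in this filtration, and each $\tau_j$ is $\mathscr F_0$-measurable.

The drift-randomised Milstein scheme $Y_j=(Y_j^1,\dots,Y_j^N)$ starts from $Y_0:=X_0$. Given $Y_{j-1}$, define for $s\in(t_{j-1},t_j]$
\begin{align}
V^i_s&:=G^i(t_{j-1},Y_{j-1})\,(B^i_s-B^i_{t_{j-1}}),\notag\\
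Z^i_s&:=Y^i_{j-1}+(s-t_{j-1})F^i(t_{j-1},Y_{j-1})+V^i_s,\label{eq:pred}\\
S^i_s&:=G^i(t_{j-1},Y_{j-1})+DG^i(t_{j-1},Y_{j-1})[V_s],\notag
\end{align}
and then
\begin{equation}\label{eq:scheme}
Y^i_j:=Y^i_{j-1}+h_jF^i(\tau_j,Z_{\tau_j})+\int_{t_{j-1}}^{t_j}S^i_s\,dB^i_s .
\end{equation}
By induction, $Y_j$ is $\mathscr F_{t_j}$-measurable and $S^i$ is adapted and continuous on each step, so the integral is well defined.

\begin{rem}
This is exactly the scheme of \cite{BKNRR}. In the notation used there, $Y^i_j=X^{i,N,h}_j$, the Euler predictor is $Z^i_{\tau_j}=X^{i,N,h}_{j,\eta}$, and $S^i=(\tilde\sigma_1,\tilde\sigma_0)$. The correction terms $\Lambda_{\sigma_u\sigma_1}$ and $\Lambda_{\sigma_u\sigma_0}$ appear on inserting $V^k_s=\sigma_1\Delta W^k+\sigma_0\Delta W^0$ into \eqref{eq:DG}.
\end{rem}

\subsection{The Main Convergence Result and Its Assumptions}
We need one further assumption from \cite{BKNRR}.

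\begin{asump}\label{H4}
For every $\ell\in\{1,\dots,m\}$,
\begin{align*}
|\partial_x\sigma^\ell(t,x,\mu)-\partial_x\sigma^\ell(t,x',\mu')|&\le L\{|x-x'|+\W(\mu,\mu')\},\\
|\partial_\mu\sigma^\ell(t,x,\mu,y)-\partial_\mu\sigma^\ell(t,x',\mu',y')|&\le L\{|x-x'|+|y-y'|+\W(\mu,\mu')\}.
\end{align*}
\end{asump}

\begin{theorem}\label{thm:main}
Let Assumptions \ref{H1} to \ref{H4} hold and let $q=\bar p/2$. For every $N$ and every grid,
\[
\max_{1\le i\le N}\Big\|\max_{0\le j\le n_h}|X^i_{t_j}-Y^i_j|\Big\|_{\Lp q}\le C\Big(1+\max_{1\le i\le N}\|X^i_0\|_{\Lp{\bar p}}\Big)^2h,
\]
where $C$ depends only on $T$, $\bar p$, $L$, $m$ and $|b(0,0,\delta_0)|+|\sigma(0,0,\delta_0)|$.
\end{theorem}

\begin{rem}
The norm, the exponent $q$, the rate and the quadratic dependence on the initial moment are the same as in \cite{BKNRR}; we do not track the numerical value of $C$. The theorem there also assumes a condition H--5, that all products $\partial_x\sigma^\ell\,\sigma^{\ell'}$ and $\partial_\mu\sigma^\ell\,\sigma^{\ell'}$ are Lipschitz continuous. This does not follow from the other assumptions. For instance, $\sigma(x)=x+\sin x$ satisfies \ref{H2} to \ref{H4}, while $\sigma'\sigma$ has unbounded derivative. As in \cite{BKNRR}, an error bound for \eqref{eq:mv} follows by adding a propagation of chaos estimate.
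\end{rem}

\section{Moment Bound}\label{sec:moment}

From now on the assumptions of Theorem \ref{thm:main} are in force. Only the exact solution needs an a priori bound.

\begin{prop}\label{prop:moment}
For $H\in\{F,G\}$ and $s,t\in[0,T]$,
\begin{align}
\|X_t\|_{\bar p}+\|H(t,X_t)\|_{\bar p}&\le CK,\label{eq:mom}\\
\|X_t-X_s\|_{\bar p}+\|H(t,X_t)-H(s,X_s)\|_{\bar p}&\le CK|t-s|^{1/2}.\label{eq:hol}
\end{align}
\end{prop}

\begin{proof}
Apply the martingale inequality \eqref{eq:bdg} to \eqref{eq:ips}. By \eqref{eq:lipp} and the Cauchy--Schwarz inequality,
\[
\|X_t\|_{\bar p}^2\le CK^2+C\int_0^t\|X_r\|_{\bar p}^2\,dr .
\]
Gr\"onwall's lemma and \eqref{eq:lipp} give \eqref{eq:mom}. Then \eqref{eq:bdg} between the times $s$ and $t$ gives $\|X_t-X_s\|_{\bar p}\le CK|t-s|^{1/2}$. Finally, by \eqref{eq:lipp}, \ref{H3} and \eqref{eq:norm},
\[
\|H(t,X_t)-H(s,X_s)\|_{\bar p}\le2L\|X_t-X_s\|_{\bar p}+C(1+\|X_s\|_{\bar p})|t-s|^{1/2}.\qedhere
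\]
\end{proof}

\section{Proof of Main Result}\label{sec:proof}

\subsection{Quantities of Interest}
For $s\in(t_{j-1},t_j]$, set
\[
\alpha^i_s:=F^i(\tau_j,X_{\tau_j})-F^i(\tau_j,Z_{\tau_j}),\qquad
\beta^i_s:=G^i(s,X_s)-S^i_s .
\]
Subtracting \eqref{eq:scheme} from \eqref{eq:ips} gives
\begin{equation}\label{eq:error}
X^i_{t_n}-Y^i_n=Q^i_n+\int_0^{t_n}\alpha^i_s\,ds+\int_0^{t_n}\beta^i_s\,dB^i_s,
\end{equation}
where
\[
Q^i_n:=\sum_{j=1}^n\int_{t_{j-1}}^{t_j}\big[F^i(s,X_s)-F^i(\tau_j,X_{\tau_j})\big]\,ds
\]
is a quadrature error along the exact solution. We estimate $Q$ first, and then $\alpha$ and $\beta$ together.

\subsection{The Randomised Quadrature Rule}

\begin{lem}\label{lem:quad}
For every $i$, we have $\big\|\max_{n\le n_h}|Q^i_n|\big\|_{\Lp q}\le CKh$.
\end{lem}

\begin{proof}
Write $f(s):=F^i(s,X_s)$ and $\xi_j:=Q^i_j-Q^i_{j-1}$, and let $\mathscr H_j$ be the $\sigma$-algebra generated by $\tilde{\mathscr F}$ and $\eta_1,\dots,\eta_j$. The whole path of $f$ is $\mathscr H_0$-measurable, while $\tau_j$ is uniform on $(t_{j-1},t_j)$ and independent of $\mathscr H_{j-1}$. Hence $\E[\xi_j\mid\mathscr H_{j-1}]=0$, so $Q^i$ is an $\{\mathscr H_j\}$-martingale. By the same independence and \eqref{eq:hol}, for $s\in(t_{j-1},t_j]$,
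\[
\E|f(s)-f(\tau_j)|^q=\frac1{h_j}\int_{t_{j-1}}^{t_j}\E|f(s)-f(r)|^q\,dr\le(CKh^{1/2})^q .
\]
Thus $\|\xi_j\|_{\Lp q}\le CKh^{1/2}h_j$. The claim follows from \eqref{eq:dbdg}, since $\sum_jh_j^2\le Th$.
\end{proof}

\subsection{One Step of the Scheme}
The next lemma is \eqref{eq:idea} for the particle system.

\begin{lem}\label{lem:taylor}
For all $t$, $i$ and $\bx,\by,\bv,\bw\in(\R^d)^N$,
\[
\big|G^i(t,\bx+\bw)-G^i(t,\by)-DG^i(t,\by)[\bv]\big|\le L|\bx-\by|_i+L|\bw-\bv|_i+\sqrt m\,L|\bw|_i^2 .
\]
\end{lem}

\begin{proof}
We suppress $t$. By Lemma \ref{lem:chain}, $G^i$ is continuously differentiable with derivative $DG^i$. The matrix on the left-hand side therefore equals
\[
\big[G^i(\bx+\bw)-G^i(\by+\bw)\big]+DG^i(\by)[\bw-\bv]+\int_0^1\big(DG^i(\by+\theta\bw)-DG^i(\by)\big)[\bw]\,d\theta .
\]
By \eqref{eq:lip}, the first term is bounded by $L|\bx-\by|_i$. The second is a directional derivative of $G^i$, so \eqref{eq:lip} bounds it by $L|\bw-\bv|_i$. By \eqref{eq:DG} and \ref{H4}, each of the $m$ columns of the integrand is bounded by
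\[
\theta L|\bw|_i\,|w^i|+\frac{\theta L}N\sum_{k=1}^N\big(|\bw|_i+|w^k|\big)|w^k|
\le\theta L\big(|\bw|_i^2+\langle\bw\rangle^2\big)\le2\theta L|\bw|_i^2 .
\]
Integrating over $\theta$ completes the proof.
\end{proof}

\begin{lem}\label{lem:step}
Fix $j$ and suppose that $\varepsilon:=\|X_{t_{j-1}}-Y_{j-1}\|_q$ is finite. Then
\[
\|\alpha_s\|_q+\|\beta_s\|_q\le C(\varepsilon+K^2h)\qquad\text{for all }s\in(t_{j-1},t_j].
\]
\end{lem}

\begin{proof}
Write $t:=t_{j-1}$ and $Y:=Y_{j-1}$. Both estimates rest on the process $R_s:=X_s-X_t-V_s$, whose components are
\[
R^i_s=\int_t^sF^i(r,X_r)\,dr+\int_t^s\big[G^i(r,X_r)-G^i(t,Y)\big]\,dB^i_r .
\]
By \eqref{eq:mom}, \eqref{eq:hol} and \eqref{eq:lipp}, for $r\in[t,t_j]$ we have $\|F(r,X_r)\|_q\le CK$ and $\|G(r,X_r)-G(t,Y)\|_q\le CKh^{1/2}+2L\varepsilon$. So \eqref{eq:bdg} yields
\begin{equation}\label{eq:R}
\max_i\Big\|\sup_{t<s\le t_j}|R^i_s|\Big\|_{\Lp q}\le CKh+Ch^{1/2}(Kh^{1/2}+\varepsilon)\le C(\varepsilon+Kh).
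\end{equation}

\emph{The drift.} By \eqref{eq:pred},
\[
X_{\tau_j}-Z_{\tau_j}=(X_t-Y)+R_{\tau_j}-(\tau_j-t)F(t,Y).
\]
Moreover $\|F(t,Y)\|_q\le CK+2L\varepsilon$, by \eqref{eq:mom} and \eqref{eq:lipp}. Hence \eqref{eq:lipp} and \eqref{eq:R} give
\[
\|\alpha_s\|_q\le2L\|X_{\tau_j}-Z_{\tau_j}\|_q\le C(\varepsilon+Kh).
\]

\emph{The diffusion.} Use \ref{H3} to replace $G^i(s,X_s)$ by $G^i(t,X_s)$. Then apply Lemma \ref{lem:taylor} with $\bx=X_t$, $\by=Y$, $\bw=X_s-X_t$ and $\bv=V_s$, so that $\bw-\bv=R_s$. This gives
\[
|\beta^i_s|\le L(1+|X_s|_i)h+L|X_t-Y|_i+L|R_s|_i+\sqrt m\,L|X_s-X_t|_i^2 .
\]
Taking $\Lp q$-norms and using \eqref{eq:norm} and $2q=\bar p$, we get
\[
\|\beta_s\|_q\le C\big\{(1+\|X_s\|_q)h+\varepsilon+\|R_s\|_q+\|X_s-X_t\|_{\bar p}^2\big\}.
\]
By Proposition \ref{prop:moment}, \eqref{eq:R} and $K\ge1$, this is at most $C(\varepsilon+K^2h)$.
\end{proof}

\subsection{Rate of Convergence of the Scheme}

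\begin{proof}[Proof of Theorem \ref{thm:main}]
Let
\[
\mathcal E_n:=\max_i\Big\|\max_{j\le n}|X^i_{t_j}-Y^i_j|\Big\|_{\Lp q},
\]
so that $\mathcal E_0=0$. Suppose that $\mathcal E_{n-1}$ is finite. In \eqref{eq:error}, bound $Q$ by Lemma \ref{lem:quad} and the two integrals by \eqref{eq:bdg}. The Cauchy--Schwarz inequality and Lemma \ref{lem:step} then give
\[
\mathcal E_n^2\le CK^2h^2+C\int_0^{t_n}\big(\|\alpha_s\|_q^2+\|\beta_s\|_q^2\big)\,ds
\le CK^4h^2+C\sum_{j=1}^nh_j\mathcal E_{j-1}^2 .
\]
In particular $\mathcal E_n$ is finite, and by induction this inequality holds for every $n$. Call its right-hand side $a_n$, with $a_0=CK^4h^2$. Then $a_n\le(1+Ch_n)a_{n-1}$, and therefore $\mathcal E_{n_h}^2\le Ce^{CT}K^4h^2$.
\end{proof}

\appendix
\section{Auxiliary results}

\subsection{Burkholder--Davis--Gundy Inequalities}
For $p\ge2$ there is a constant $c_p$, depending only on $p$, such that
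\[
\big\|\sup_t|M_t|\big\|_{\Lp p}\le c_p\big\|[M]_\infty^{1/2}\big\|_{\Lp p}
\]
for every c\`adl\`ag local martingale $M$ with values in a Euclidean space and $M_0=0$; see, for example, \cite{MR}. Applying Minkowski's inequality in $\Lp{p/2}$ to the quadratic variation gives the two forms used above. First, for a martingale difference sequence $\{\xi_j\}$,
\begin{equation}\label{eq:dbdg}
\Big\|\max_n\Big|\sum_{j\le n}\xi_j\Big|\Big\|_{\Lp p}\le c_p\Big(\sum_j\|\xi_j\|_{\Lp p}^2\Big)^{1/2}.
\end{equation}
Second, let the $\alpha^i$ be measurable $\R^d$-valued processes, not necessarily adapted, and let the $\beta^i$ be progressively measurable $\R^{d\times m}$-valued processes. Whenever the right-hand side is finite,
\begin{equation}\label{eq:bdg}
\max_i\Big\|\sup_{u\in[s,t]}\Big|\int_s^u\alpha^i_r\,dr+\int_s^u\beta^i_r\,dB^i_r\Big|\Big\|_{\Lp p}
\le\int_s^t\|\alpha_r\|_p\,dr+c_p\Big(\int_s^t\|\beta_r\|_p^2\,dr\Big)^{1/2}.
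\end{equation}

\subsection{Lions Derivative}\label{app:lions}
Fix an atomless probability space $\hat\Omega$ with expectation $\hat\E$. A function $f:\mathscr P_2(\R^d)\to\R^d$ has Lions derivative $\partial_\mu f$ if its lift $\xi\mapsto f(\mathrm{Law}(\xi))$ is Fr\'echet differentiable on $\Lp2(\hat\Omega;\R^d)$, with derivative $\zeta\mapsto\hat\E[\partial_\mu f(\mathrm{Law}(\xi),\xi)\,\zeta]$ at each $\xi$; see \cite[Section 5.2]{CD1}. The following chain rule is standard, compare \cite[Proposition 5.35]{CD1}.

\begin{lem}\label{lem:chain}
Under Assumption \ref{H4}, the map $G^i(t,\cdot)$ is continuously differentiable on $(\R^d)^N$, and its derivative is given by \eqref{eq:DG}.
\end{lem}

\begin{proof}
Let $\kappa$ be a random variable on $\hat\Omega$ that is uniform on $\{1,\dots,N\}$. The map $\bz\mapsto z^\kappa$ is linear from $(\R^d)^N$ to $\Lp2(\hat\Omega;\R^d)$, and $z^\kappa$ has law $\mu^{\bz}$. Composing it with the lift shows that $(x,\bz)\mapsto\sigma^\ell(t,x,\mu^{\bz})$ has partial derivative $N^{-1}\partial_\mu\sigma^\ell(t,x,\mu^{\bz},z^k)$ in $z^k$. Its partial derivative in $x$ is $\partial_x\sigma^\ell(t,x,\mu^{\bz})$. All these are continuous by \ref{H4}, so the map is continuously differentiable. Now set $x=z^i$.
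\end{proof}

\end{document}
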